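# Saturated optimal designs for arbitrary sums of exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the locally D-optimal design for a sum of $S$ exponentials is unique and has exactly $2S$ support points, for every $S$, all distinct rates and every design interval. This was previously known for $S\le2$, and for $S=3$ with equally spaced rates. The theorem holds for every space of real exponential polynomials and a large class of variance functions. We also show that every nonsingular design is dominated by one saturated design, simultaneously in the D-criterion and in the variance of every rate. Domination in the Loewner order, the basis of the existing general theory, fails for every $S\ge2$: admissible designs can need order $S^2$ points. The main tool is a new inequality that replaces the Hermite–Fejér identity for exponential polynomials.

## 1. Introduction

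A design is *saturated* if it has as many support points as the model has parameters. De la Garza [1] showed that saturated designs suffice in polynomial regression. Yang [13], Dette and Melas [3], Yang and Stufken [14] and Dette and Schorning [6] extended this to many nonlinear models. They gave conditions under which every information matrix is dominated, in the Loewner order, by that of a design with few points. Hu, Yang and Stufken [8] showed that under these conditions any feasible critical point among such designs is globally optimal.

A basic test case for this theory is the model

$$\eta(x)=\sum_{s=1}^S a_se^{-\beta_sx},\qquad a_s\ne0,\quad 0<\beta_1<\dots<\beta_S, \tag{1}$$

with $2S$ unknown parameters. Beyond $S=1$, the best results that I know are the following.

* Dette, Melas and Wong [5] proved that the locally D-optimal design is saturated when $S=2$, and when $S=3$ and $2\beta_2=\beta_1+\beta_3$.
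* Yang and Stufken [14, Theorems 3 and 4] proved Loewner domination by designs with at most $2S$ points in these two cases, assuming $\beta_2/\beta_1<61.98$ and $\beta_2/\beta_1<23.72$ respectively. These are the cases of (1) treated in [8].
* Chebyshev approximation gives the optimal design for a single rate [10, 12], and the E-optimal design when the rates are sufficiently close [4].

The obstacle to a general result is that the entries of the information matrix span a space whose dimension grows like $S^2$. Counting zeros in that space cannot give the bound $2S$.

### Setting

Let $d\ge2$ and let $\lambda_1\le\dots\le\lambda_d$ be real. Define the *exponential space*

$$V=\ker\prod_{i=1}^d\Big(\frac{d}{dx}-\lambda_i\Big).$$

It is spanned by the functions $x^ke^{\lambda x}$ with $k$ less than the multiplicity of $\lambda$. Let $f=(f_1,\dots,f_d)^T$ be a basis of $V$, and let $\mathcal X$ be a nondegenerate closed interval. The variance function has the form

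$$v(x)=\int e^{sx}\,\pi(ds),$$

where $\pi$ is a nonzero positive measure and $v$ is finite on an open interval containing $\mathcal X$. If $\mathcal X$ is unbounded, we assume that $|f|^2/v\to0$ at its infinite ends.

A design is a probability measure $\xi$ on $\mathcal X$. Its information matrix is $M(\xi)=\int ff^Tv^{-1}\,d\xi$. It is D-optimal if it maximizes $\det M(\xi)$.

This setting contains the local design problems for the following models, each with any number of terms.

1. Model (1) with constant variance, on $[L,U]$ or $[L,\infty)$. On $[L,U]$ one may add a polynomial baseline and allow rates of either sign.
2. Model (1) on $[L,U]$ with $a_s>0$ and Poisson responses ($v=\eta$), or gamma or log-normal responses ($v=\eta^2$).
3. Fractional polynomials $\sum a_st^{p_s}$ with known or unknown powers, on a compact subinterval of $(0,\infty)$. Here $t=e^x$.
4. Sums of Gaussian peaks $\sum a_se^{-(x-m_s)^2/(2\sigma^2)}$ with unknown heights and locations and known common width. Removing the common factor gives $v=e^{x^2/\sigma^2}$.

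### Results

Let $\Psi(M)$ be a differentiable criterion to be minimized. Call a saturated design with points $x_j$ and weights $w_j>0$ *stationary* if it satisfies the first-order conditions among saturated designs. That is, $\partial\Psi/\partial w_j$ does not depend on $j$, and $(x-x_j)\,\partial\Psi/\partial x_j\ge0$ for all $j$ and all $x\in\mathcal X$.

**Theorem 1.** *The D-optimal design is unique. It has exactly $d$ support points, with equal weights, and it is the only stationary saturated design for $\Psi=-\log\det M$. In particular, the locally D-optimal design for (1) always has exactly $2S$ points.*

Following Kiefer and Wolfowitz [10], let $A^*$ be the set of $c\in\mathbb R^d$ for which $c^T\theta$ cannot be estimated from fewer than $d$ points, where $\theta$ is the parameter vector. Equivalently,

$$\det\big(f(y_1),\dots,f(y_{d-1}),c\big)\ne0\quad\text{for all }y_1<\dots<y_{d-1}\text{ in }\mathcal X. \tag{2}$$

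The $i$th coordinate vector lies in $A^*$ whenever deleting $f_i$ leaves a basis of an exponential space. So $A^*$ includes every rate in (1), every Gaussian location, and every coefficient of a fractional polynomial with distinct known powers. It also includes the response at any point outside $\mathcal X$.

**Theorem 2.** *(a) For every design $\xi$ with $M(\xi)$ nonsingular, there is a saturated design $\xi^*$ such that*

$$\det M(\xi^*)\ge\det M(\xi)\qquad\text{and}\qquad c^TM(\xi^*)^{-1}c\le c^TM(\xi)^{-1}c\quad\text{for all }c\in A^*.$$

*(b) Let $K$ be a matrix whose columns lie in $A^*$, and let $p\ge1$ be an integer. Then $\operatorname{tr}\,(K^TM^{-1}K)^p$ has a unique minimizing design. This design is saturated, and it is the only stationary saturated design.*

Part (a) covers every compound, constrained or minimax criterion that is monotone in the displayed quantities. Part (b) includes A-optimality for the rates of (1).

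The order in part (a) cannot be strengthened to the Loewner order.

**Theorem 3.** *Consider (1) with constant variance on $[L,U]$ or $[L,\infty)$, and let $S\ge2$. There are a nonempty open set of rate vectors and a set $Y\subset\mathcal X$ with*

$$|Y|=\max\big\{3S-1,\ 1+\lfloor S(S-1)/4\rfloor\big\}>2S$$

*such that the following holds for those rates. If $\xi$ has support $Y$, then $M(\xi')\ge M(\xi)$ implies $\xi'=\xi$. Moreover, $\xi$ is the unique minimizer of $\operatorname{tr}(AM^{-1})$ for some positive definite $A$.*

By Carathéodory's theorem $2S^2+S+1$ points always suffice, so the order $S^2$ is sharp. For $S=2$ on the half-line, our example exists for every sufficiently large $\beta_2/\beta_1$. Hence some restriction on this ratio is necessary in [14].

Theorems 1 and 2 rest on an inequality. Fix nodes $x_1<\dots<x_d$. Let $\ell_j\in V$ satisfy $\ell_j(x_k)=\delta_{jk}$, and put $\gamma_j=\ell_j'(x_j)$. For real $x$ define the linear functional

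$$\mu_x(g)=g(x)-\sum_{j=1}^d\ell_j(x)^2\Big[\big(1-2\gamma_j(x-x_j)\big)g(x_j)+(x-x_j)g'(x_j)\Big]. \tag{3}$$

**Theorem 4.** *For all real exponents, all nodes and all real $x$:*

*(a) $\mu_x(\ell_j^2)=0$, and $(-1)^{j+k}\mu_x(\ell_j\ell_k)\le0$ for all $j,k$.*

*(b) We have*

$$\sum_{j=1}^d\ell_j(x)^2\big(1-2\gamma_j(x-x_j)\big)\le1. \tag{4}$$

*More generally, $\mu_x(y\mapsto e^{sy})\ge0$ for every real $s$. This inequality is strict unless $x$ is a node or all $\lambda_i$ equal $s/2$.*

When $V$ consists of polynomials, (4) is the Hermite–Fejér identity. Fejér [7] used it to show that $\sum\ell_j^2\le1$ on an interval when the nodes maximize the Vandermonde determinant there. Section 4 follows his strategy. The main new work is the proof of Theorem 4.

## 2. Two sign lemmas

We use three classical facts; see [9, Chapter I] and [11, Part V].

* **(F1)** A nonzero element of an $n$-dimensional exponential space has at most $n-1$ real zeros, counted with multiplicity.
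* **(F2)** The determinant $\det(e^{c_ay_b})_{a,b}$ has the sign of $\prod_{a<b}(c_b-c_a)(y_b-y_a)$.
* **(F3)** If $y_1<\dots<y_n$, a nonzero function $c\mapsto\sum a_ke^{cy_k}$ has at most as many real zeros as $(a_k)$ has sign changes. The same holds for $\int\phi(y)e^{cy}\,dy$ and the sign changes of a nonzero compactly supported step function $\phi$.

**Lemma 5.** *Let $h(c)=\sum_{k=1}^na_ke^{cy_k}$ be nonzero, with $y_1<\dots<y_n$. Suppose that $h$ has real zeros $\nu_1<\dots<\nu_{n-1}$, and put $\nu_0=-\infty$ and $\nu_n=+\infty$. Then for $1\le m\le n$,*

$$a_m\sum_{k\le m}a_ke^{cy_k}\ge0\quad\text{if }c\ge\nu_{m-1},\qquad\qquad a_m\sum_{k\ge m}a_ke^{cy_k}\ge0\quad\text{if }c\le\nu_m.$$

*Proof.* By (F3), the $a_k$ are nonzero and alternate in sign. Put $P_m(c)=\sum_{k\le m}a_ke^{cy_k}$. If $\nu$ is a zero of $h$, summation by parts gives

$$h(c)=-(c-\nu)\sum_{k=1}^{n-1}P_k(\nu)\int_{y_k}^{y_{k+1}}e^{(c-\nu)y}\,dy.$$

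The sum vanishes at the other $n-2$ zeros of $h$. By (F3), the numbers $P_1(\nu),\dots,P_{n-1}(\nu)$ strictly alternate in sign. The first has the sign of $a_1$, and $P_n(\nu)=0$. Hence

$$a_mP_m(\nu)\ge0\quad\text{for every }m\text{ and every zero }\nu\text{ of }h. \tag{5}$$

We prove the first assertion by induction on $m$, for all $n$ at once. The case $m=1$ is trivial. Let $m\ge2$. By Rolle's theorem, the function

$$h'-y_1h=\sum_{k=2}^na_k(y_k-y_1)e^{cy_k}$$

has a zero $\tilde\nu_i\in(\nu_i,\nu_{i+1})$ for $1\le i\le n-2$. Put $\tilde\nu_0=-\infty$. The induction hypothesis, applied to its first $m-1$ terms, gives $a_m(P_m'-y_1P_m)\ge0$ for $c\ge\tilde\nu_{m-2}$.

Since $\tilde\nu_{m-2}<\nu_{m-1}$, the function $a_me^{-cy_1}P_m(c)$ is nondecreasing on $[\nu_{m-1},\infty)$. It is nonnegative at $\nu_{m-1}$ by (5). This proves the first assertion. The second follows by changing the signs of $c$ and of the $y_k$. ∎

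For the rest of this section, assume that the $\lambda_i$ are distinct and that $x$ is not a node. Put

$$\omega(y)=\prod_k(y-x_k),\qquad \chi(c)=\prod_i(c-\lambda_i),\qquad G_j(y)=(y-x_j)\ell_j(y),$$

$$r(c,y)=e^{cy}-\sum_ke^{cx_k}\ell_k(y).$$

By (F1), the zeros of $G_j$ are exactly the nodes, and they are simple. Also $G_j'(x_j)=1$. Therefore

$$\operatorname{sgn}G_j(y)=(-1)^{d-j}\operatorname{sgn}\omega(y). \tag{6}$$

Let $E=(e^{\lambda_ix_j})_{j,i}$. Border $E$ with additional exponents $c_a$ and additional points $y_b$. The Schur complement of $E$ in the bordered matrix has entries $r(c_a,y_b)$. So (F2) gives

$$\operatorname{sgn}r(c,y)=\operatorname{sgn}\big(\chi(c)\omega(y)\big), \tag{7}$$

$$\operatorname{sgn}\det\big(r(c_a,y_b)\big)_{a,b=1}^2=\operatorname{sgn}\big(\chi(c_1)\chi(c_2)\omega(y_1)\omega(y_2)(c_2-c_1)(y_2-y_1)\big). \tag{8}$$

For $j\ne k$ define

$$t_{jk}=\frac{\ell_j(x)G_k(x)}{x_j-x_k}-\ell_j(x)G_j(x)\,\ell_k'(x_j). \tag{9}$$

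**Lemma 6.** *We have $(-1)^{j+k}t_{jk}\le0$ for $j\ne k$, and*

$$R_j:=\sum_{k\ne j}t_{jk}\,e^{\lambda_j(x_k-x_j)}\ge0\qquad\text{for every }j.$$

The terms of $R_j$ alternate in sign. What controls their sum is the pairing of the $j$th node with the $j$th exponent.

*Proof.* Write $\ell_k(y)=\sum_ie_{ik}e^{\lambda_iy}$, so that $(e_{ik})=E^{-1}$. Put

$$\rho_i(y)=\partial_cr(\lambda_i,y)=\sum_ke^{\lambda_ix_k}G_k(y).$$

Then $G_k=\sum_ie_{ik}\rho_i$. Fix $j$. Since $G_j'(x_j)=1$ and $G_k'(x_j)=(x_j-x_k)\ell_k'(x_j)$ for $k\neq j$,

$$(x_j-x_k)\,t_{jk}=\ell_j(x)\big[G_j'(x_j)G_k(x)-G_k'(x_j)G_j(x)\big].$$

The Cauchy–Binet formula now gives

$$t_{jk}=\sum_{i<l}\alpha_{il}\,\frac{a^{il}_k}{x_j-x_k}, \tag{10}$$

where

$$\alpha_{il}=(-1)^{i+l}\ell_j(x)\big[\rho_i'(x_j)\rho_l(x)-\rho_l'(x_j)\rho_i(x)\big],\qquad a_k^{il}=(-1)^{i+l}(e_{ij}e_{lk}-e_{ik}e_{lj}).$$

*The sign of $\alpha_{il}$.* Take $y_2=x$ in (8). Divide the determinant by $(c_1-\lambda_i)(c_2-\lambda_l)(y_1-x_j)$, and let $(c_1,c_2,y_1)\to(\lambda_i,\lambda_l,x_j)$. The limit is the bracket in $\alpha_{il}$. So the bracket is zero or has the sign of

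$$\chi'(\lambda_i)\chi'(\lambda_l)\,\omega'(x_j)\,\omega(x)\,(x-x_j).$$

By (6), this is the sign of $(-1)^{i+l}\ell_j(x)$. Hence $\alpha_{il}\ge0$.

*The sign of $a_k^{il}$.* All minors of $E$ are positive by (F2). Jacobi's formula for the minors of an inverse gives

$$\operatorname{sgn}a_k^{il}=(-1)^{j+k}\operatorname{sgn}(k-j). \tag{11}$$

Together with (10), this proves the first assertion.

*The weighted sum.* Fix $i<l$ and write $a_k=a_k^{il}$. We have $a_j=0$, and $\sum_ke_{ik}e^{\lambda_mx_k}=\delta_{im}$ for all $i,m$. So the $(d-1)$-term sum

$$h(c)=\sum_{k\ne j}a_ke^{cx_k}$$

vanishes at the $d-2$ exponents other than $\lambda_i$ and $\lambda_l$. Its ordered zeros therefore satisfy $\lambda_m\le\nu_m\le\lambda_{m+2}$.

If $j>1$, then $a_{j-1}>0$ by (11). It is the $(j-1)$th coefficient of $h$, and $\nu_{j-2}\le\lambda_j$. If $j<d$, then $a_{j+1}<0$. It is the $j$th coefficient of $h$, and $\nu_j\ge\lambda_j$. Lemma 5 therefore gives

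$$\sum_{k<j}a_ke^{cx_k}\ge0\quad(c\ge\lambda_j),\qquad\qquad\sum_{k>j}a_ke^{cx_k}\le0\quad(c\le\lambda_j).$$

Consequently

$$\sum_{k\ne j}\frac{a_ke^{\lambda_j(x_k-x_j)}}{x_j-x_k}=\int_{\lambda_j}^\infty\sum_{k<j}a_ke^{c(x_k-x_j)}\,dc-\int_{-\infty}^{\lambda_j}\sum_{k>j}a_ke^{c(x_k-x_j)}\,dc\ \ge0.$$

Multiplying by $\alpha_{il}$ and summing over $i<l$ gives $R_j\ge0$. ∎

## 3. Proof of Theorem 4

If $x$ is a node, then $\mu_x=0$. So assume that it is not. Since $V$ is translation invariant, we may take $x=0$. In the computations below, $\ell_j$ and $G_j=-x_j\ell_j$ denote values at $0$, except inside the argument of $\mu_0$. Note that

$$\frac{\ell_jG_k}{x_j-x_k}+\frac{\ell_kG_j}{x_k-x_j}=\ell_j\ell_k\qquad(j\ne k). \tag{12}$$

In Steps 1–3 the exponents are distinct.

**Step 1: part (a).** Substitution in (3) gives $\mu_0(\ell_j^2)=0$. For $j\ne k$, (9) and (12) give

$$\mu_0(\ell_j\ell_k)=\ell_j\ell_k-\ell_jG_j\,\ell_k'(x_j)-\ell_kG_k\,\ell_j'(x_k)=t_{jk}+t_{kj}.$$

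Now apply Lemma 6.

**Step 2: an identity.** The left side of (4) is $H=\sum\ell_j^2-2\sum\gamma_j\ell_jG_j$. Put

$$r(c)=r(c,0)=1-\sum_k\ell_ke^{cx_k},\qquad\text{so that}\qquad r'(c)=\sum_kG_ke^{cx_k}.$$

Differentiating $e^{\lambda_jy}=\sum_ke^{\lambda_jx_k}\ell_k(y)$ at $y=x_j$ gives

$$\sum_{k\ne j}\ell_k'(x_j)e^{\lambda_j(x_k-x_j)}=\lambda_j-\gamma_j.$$

Hence

$$R_j=\sum_{k\ne j}\frac{\ell_jG_k\,e^{\lambda_j(x_k-x_j)}}{x_j-x_k}-(\lambda_j-\gamma_j)\ell_jG_j.$$

Define $I_j=\ell_j\int_0^{\lambda_j}e^{-cx_j}r'(c)\,dc$. Integrating term by term,

$$I_j=\lambda_j\ell_jG_j+\sum_{k\ne j}\frac{\ell_jG_k\big(1-e^{\lambda_j(x_k-x_j)}\big)}{x_j-x_k}.$$

Add these two formulas, sum over $j$ and use (12). The result is

$$2\sum_j(R_j+I_j)=\Big(\sum_j\ell_j\Big)^2-H=\big(1-r(0)\big)^2-H.$$

On the other hand $r(\lambda_j)=0$, so integration by parts gives

$$I_j=-r(0)\ell_j-G_j\int_0^{\lambda_j}e^{-cx_j}r(c)\,dc.$$

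Combining the last two displays, we obtain

$$1-H=r(0)^2+2\sum_jR_j+2\int_{\mathbb R}\Theta(c)\,dc, \tag{13}$$

where $\Theta$ is the compactly supported function

$$\Theta(c)=\begin{cases}\ \ \,r(c)\displaystyle\sum_{j:\,\lambda_j<c}G_je^{-cx_j},&c<0,\\[3mm]-r(c)\displaystyle\sum_{j:\,\lambda_j>c}G_je^{-cx_j},&c>0.\end{cases}$$

**Step 3: $\Theta\ge0$.** By Rolle's theorem, the $d$-term sum $r'$ has zeros $\nu_m\in(\lambda_m,\lambda_{m+1})$ for $1\le m<d$. So Lemma 5 applies to it. Let $\sigma=\operatorname{sgn}\omega(0)$. We may assume that $c$ is not an exponent and that the sum defining $\Theta(c)$ is nonempty.

Suppose that $c<0$, and let $m$ be the largest index with $\lambda_m<c$. Then $-c>c>\lambda_m>\nu_{m-1}$. By Lemma 5 and (6), the sum $\sum_{j\le m}G_je^{-cx_j}$ is zero or has the sign $\sigma(-1)^{d-m}$. By (7), $r(c)$ has this same sign. So $\Theta(c)\ge0$.

Suppose that $c>0$, and let $m$ be the smallest index with $\lambda_m>c$. Then $-c<c<\lambda_m<\nu_m$. The sum $\sum_{j\ge m}G_je^{-cx_j}$ is zero or has the sign $\sigma(-1)^{d-m}$. Now $r(c)$ has the opposite sign. Again $\Theta(c)\ge0$.

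By Lemma 6 and (13),

$$1-H\ge2\int\Theta\ge0. \tag{14}$$

**Step 4: repeated exponents and strictness.** The Lagrange functions and their derivatives depend continuously on $(\lambda_1,\dots,\lambda_d)$, including where exponents coincide. Indeed, the basis of $V$ with unit initial data at $0$ is continuous in the exponents, and its interpolation matrix is invertible by (F1).

Hence part (a) and (14) hold for all real exponents. So does the inequality $\Theta(c)\ge0$ when $c$ is not an exponent.

Suppose that some $\lambda_j\ne0$. On an interval adjacent to $0$, $\Theta$ is then a product of two exponential sums. Neither vanishes identically, because $0$ is not a node and every $G_j\ne0$ by (F1). So $\int\Theta>0$ and $H<1$.

**Step 5: general $s$.** The space $e^{-sy/2}V$ has exponents $\lambda_i-s/2$ and Lagrange functions $e^{-s(y-x_j)/2}\ell_j(y)$. Let $\tilde H$ be the left side of (4) for this space. Substitution in (3) gives

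$$\mu_x(y\mapsto e^{sy})=e^{sx}(1-\tilde H).$$

This completes the proof of (b). ∎

## 4. Proofs of Theorems 1 and 2

Criteria are defined on positive definite matrices, and are taken to be $+\infty$ on singular ones.

**Proposition 7.** *Let $\Psi$ be convex and differentiable. Let $\xi$ be a stationary saturated design with points $x_1<\dots<x_d$, and put $Q=-\nabla\Psi(M(\xi))$. Suppose that $Q$ is nonzero and positive semidefinite, and that*

$$(-1)^{j+k}f(x_j)^TQf(x_k)\ge0\qquad\text{for all }j,k. \tag{15}$$

*Then $\xi$ minimizes $\Psi$ over all designs, and every minimizer is supported on $\{x_1,\dots,x_d\}$.*

*Proof.* Put $\psi=f^TQf$, $\kappa=\operatorname{tr}QM(\xi)>0$ and $g=\kappa v-\psi$. We have

$$\frac{\partial\Psi}{\partial w_j}=-\frac{\psi}{v}(x_j),\qquad\frac{\partial\Psi}{\partial x_j}=-w_j\Big(\frac\psi v\Big)'(x_j).$$

So stationarity says that $g(x_j)=0$ and $(x-x_j)g'(x_j)\ge0$ for all $x\in\mathcal X$. By (3), $g(x)\ge\mu_x(g)$ on $\mathcal X$.

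Since $f=\sum_jf(x_j)\ell_j$, we have $\psi=\sum_{j,k}B_{jk}\ell_j\ell_k$ with $B_{jk}=f(x_j)^TQf(x_k)$. Theorem 4(a) and (15) give $\mu_x(\psi)\le0$. Theorem 4(b) then gives

$$g(x)\ge\kappa\,\mu_x(v)=\kappa\int\mu_x(y\mapsto e^{sy})\,\pi(ds)\ge0\qquad(x\in\mathcal X).$$

The integral is positive away from the nodes, unless all $\lambda_i$ equal one value $\lambda$ and $\pi$ is concentrated at $2\lambda$.

In that exceptional case, $g/v$ is a polynomial of degree exactly $2d-2$. Indeed, the leading coefficients of the polynomials $e^{-\lambda x}\ell_j$ alternate in sign, (15) holds, and $B_{jj}=\kappa v(x_j)>0$. Since $g/v\ge0$ on $\mathcal X$, any $d+1$ distinct zeros in $\mathcal X$ would count as at least $2d$ zeros with multiplicity, which is impossible. Thus in every case $g>0$ on $\mathcal X$ away from the nodes.

Finally, convexity gives, for every design $\xi'$,

$$\Psi(M(\xi'))-\Psi(M(\xi))\ge\kappa-\operatorname{tr}QM(\xi')=\int\frac gv\,d\xi'.$$

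Both assertions follow. ∎

We need two more observations.

*Existence.* Adjoin the infinite endpoints to $\mathcal X$, and set $ff^T/v=0$ there. The information matrices of designs with at most $d$ points then form a compact set $\mathcal M$. By (F1), its nonsingular members are exactly the matrices of saturated designs on $\mathcal X$. If $\Psi(M)\to\infty$ whenever $M$ approaches a singular member of $\mathcal M$, then $\Psi$ has a minimizer among saturated designs. That minimizer is stationary.

*Signs.* For a saturated design, put $\tau_j=v(x_j)/w_j$. If $c=\sum_jz_jf(x_j)$, then

$$f(x_j)^TM^{-1}f(x_k)=\tau_j\delta_{jk},\qquad c^TM^{-1}f(x_j)=\tau_jz_j. \tag{16}$$

If $c\in A^*$, the determinant in (2) has constant sign, by connectedness. At the nodes other than $x_j$, it equals $(-1)^{d-j}z_j\det(f(x_1),\dots,f(x_d))$. So the $z_j$ strictly alternate in sign. By (16), both $M^{-1}$ and $M^{-1}cc^TM^{-1}$ satisfy (15).

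**Proof of Theorem 1.** For $\Psi=-\log\det M$ we have $Q=M^{-1}$, and a stationary saturated design exists. By Proposition 7, any such design is optimal, and every optimal design has the same points. On these points,

$$\det M=\det\big(f(x_1),\dots,f(x_d)\big)^2\prod_j\frac{w_j}{v(x_j)}.$$

This is maximized only by $w_j=1/d$. ∎

**Proof of Theorem 2(a).** Put $M_0=M(\xi)$, and let $c_1,c_2,\dots$ be dense in $A^*$. Consider the convex criteria

$$\Psi_n(M)=\Big(\frac{\det M_0}{\det M}\Big)^n+\sum_{a=1}^n\Big(\frac{c_a^TM^{-1}c_a}{c_a^TM_0^{-1}c_a}\Big)^n.$$

Each tends to infinity at singular matrices. Its negative gradient is a positive combination of $M^{-1}$ and the matrices $M^{-1}c_ac_a^TM^{-1}$. By Proposition 7, a saturated design $\xi_n$ minimizes $\Psi_n$ over all designs.

In particular, $\Psi_n(M(\xi_n))\le\Psi_n(M_0)=n+1$. So at $\xi_n$, each ratio in $\Psi_n$ is at most $(n+1)^{1/n}$, which tends to $1$.

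Let $M^*\in\mathcal M$ be a limit point of $M(\xi_n)$. Then $\det M^*\ge\det M_0>0$, so $M^*$ comes from a saturated design. The variance inequality holds for each $c_a$, and hence on all of $A^*$ by continuity. ∎

**Proof of Theorem 2(b).** Put $C=K^TM^{-1}K$. The criterion $\operatorname{tr}C^p$ is convex, because $M^{-1}$ is Loewner convex and $\operatorname{tr}C^p$ is convex and increasing in $C\ge0$.

Suppose that the criterion stays bounded along $M_n\to M\in\mathcal M$. For a column $c$ of $K$, we then have $cc^T\le bM_n$ for some constant $b$. So $c$ lies in the range of $M$. Since $c\in A^*$, $M$ is nonsingular. Hence a stationary saturated design exists.

Changing the signs of columns of $K$ does not change the criterion. So we may assume that the determinant in (2) is positive for every column. For a saturated design, write $K=\sum_jf(x_j)z_j^T$. All entries of all the vectors $(-1)^jz_j$ then have one strict sign. By (16), $C=\sum_j\tau_jz_jz_j^T$, which has positive entries. The negative gradient $Q=pM^{-1}KC^{p-1}K^TM^{-1}$ satisfies

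$$f(x_j)^TQf(x_k)=p\,\tau_j\tau_k\,z_j^TC^{p-1}z_k.$$

This has the sign $(-1)^{j+k}$, so Proposition 7 applies. Every stationary saturated design is therefore optimal, and all optimal designs have the same points.

Finally, $1/w$ is strictly convex, each $z_j\ne0$, and $\operatorname{tr}C^p$ is strictly increasing in the Loewner order. So the criterion is strictly convex in the weights, and the optimal weights are unique. ∎

## 5. Proof of Theorem 3

By translation, take $L=0$. Here $v=1$ and all exponents are negative. For points $0=y_0<y_1<\dots<y_N$ in $\mathcal X$, put

$$J(g)=\big(g(0),\,g(y_1),g'(y_1),\,\dots,\,g(y_N),g'(y_N)\big)\in\mathbb R^{2N+1}.$$

We use the standard device of a supporting ellipsoid; compare [2]. Call a positive definite matrix $Q$ a *certificate* if the following hold.

* The function $g=1-f^TQf$ has a simple zero at $0$ and zeros of order exactly two at $y_1,\dots,y_N$. It is positive elsewhere on $[0,\infty)$.
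* The map $P\mapsto J(f^TPf)$ on symmetric matrices is onto.

**A certificate suffices.** Let $\xi$ have support $Y=\{y_0,\dots,y_N\}$, and suppose that $M(\xi')\ge M(\xi)$. Then

$$1\ge\operatorname{tr}QM(\xi')\ge\operatorname{tr}QM(\xi)=1.$$

So $\xi'$ is supported in $Y$, and $M(\xi')=M(\xi)$ because $Q$ is positive definite. Surjectivity implies that the matrices $f(y_j)f(y_j)^T$ are linearly independent. Hence $\xi'=\xi$.

If $|Y|\ge2S$, then $A=M(\xi)QM(\xi)$ is positive definite. The criterion $\operatorname{tr}(AM^{-1})$ is strictly convex and has gradient $-Q$ at $M(\xi)$. Since $g\ge0$, the matrix $M(\xi)$ is its unique minimizer among information matrices. So $\xi$ is the unique optimal design.

**Certificates persist under small changes of the exponents.** The basis with unit initial data at $0$ varies continuously with negative exponents, uniformly on $[0,\infty)$ together with two derivatives. Surjectivity is an open condition, so a small correction of $Q$ restores $J(g)=0$. The zeros of $g$ are nondegenerate and $g(\infty)=1$, so the remaining conditions persist.

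It remains to give two constructions.

### A certificate with $3S-1$ points

Let $m=2S-2$ and $N=3S-2$. Let $\mathcal P_k$ be the polynomials of degree less than $k$. Let $b$ be a basis of $e^{-x}\mathcal P_m$, and put $f_0=(1,x,b^T)^T$. The products of two components of $f_0$ span

$$W=\mathcal P_3\oplus e^{-x}\mathcal P_{m+1}\oplus e^{-2x}\mathcal P_{2m-1}.$$

This space has dimension $2N+1$, so $J$ is bijective on it by (F1). Define $u\in W$ by $J(u)=J(x^3)$.

*Claim. If $y_N$ is small, the component of $u$ in $e^{-2x}\mathcal P_{2m-1}$ equals $b^TBb$ for some positive definite $B$.*

The functions of this form make up an open subset of $e^{-2x}\mathcal P_{2m-1}$. Hermite interpolation from $W$ is continuous as the points coalesce, by (F1) and the continuity of divided differences. So it suffices to treat the limit $u_0\in W$, for which $x^3-u_0$ vanishes to order $2N+1$ at $0$.

Consider the sum of the residues in $c$ of

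$$\frac{e^{cx}}{c^4(c+1)^{m+1}(c+2)^{2m-1}}.$$

The denominator has degree $2N+2$, so this sum vanishes to order $2N+1$ at $x=0$. It lies in $W\oplus\mathbb Rx^3$, with a positive coefficient of $x^3$. It is therefore a positive multiple of $x^3-u_0$.

Let $T$ be a sum of independent gamma variables with $\mathbb Ee^{tT}=(1-t/2)^{-4}(1-t)^{-m-1}$. Since $m$ is even, the residue at $c=-2$ is

$$-\frac{e^{-2x}}{16\,(2m-2)!}\;\mathbb E(x+T)^{2m-2}.$$

So the relevant component of $u_0$ is a positive multiple of $\mathbb E\big[(e^{-x}(x+T)^{m-1})^2\big]$. The functions $e^{-x}(x+t)^{m-1}$ for any $m$ distinct values of $t$ span $e^{-x}\mathcal P_m$, and $T$ has a density. Hence this expectation equals $b^TBb$ with $B$ positive definite. This proves the claim.

Fix such points $y_j$. For $\varepsilon>0$ put

$$F_\varepsilon(x)=\frac3{4\varepsilon^3}\big(e^{2\varepsilon x}-1-2\varepsilon x-2\varepsilon^2x^2\big),$$

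and define $u_\varepsilon\in W$ by $J(u_\varepsilon)=J(F_\varepsilon)$. As $\varepsilon\to0$, we have $J(F_\varepsilon)\to J(x^3)$, so $u_\varepsilon\to u$. We can thus write $u_\varepsilon=f_0^TP_\varepsilon f_0$, where $P_\varepsilon$ converges to a matrix whose lower $m\times m$ block is $B$.

Form $Q_\varepsilon$ by adding

$$\frac3{4\varepsilon^3}\begin{pmatrix}1&\varepsilon\\ \varepsilon&2\varepsilon^2\end{pmatrix}$$

to the upper $2\times2$ block of $P_\varepsilon$. The least eigenvalue of the added matrix tends to infinity. By the Schur complement criterion, $Q_\varepsilon$ is positive definite for small $\varepsilon$. With $f=e^{-\varepsilon x}f_0$, we have

$$1-\tfrac43\varepsilon^3f^TQ_\varepsilon f=\tfrac43\varepsilon^3e^{-2\varepsilon x}(F_\varepsilon-u_\varepsilon).$$

The function $F_\varepsilon-u_\varepsilon$ is positive at infinity and lies in an exponential space of dimension $2N+2$. By (F1), it has only the $2N+1$ prescribed zeros. So $\frac43\varepsilon^3Q_\varepsilon$ is a certificate.

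The exponents here are $-\varepsilon$, twice, and $-1-\varepsilon$, $2S-2$ times. By persistence, there is a certificate for all distinct rates near $(\varepsilon,1+\varepsilon,\dots,1+\varepsilon)$. For $S=2$ no perturbation is needed, and rescaling the half-line gives every sufficiently large ratio $\beta_2/\beta_1$.

### A certificate with $1+\lfloor S(S-1)/4\rfloor$ points

Let $S\ge3$ and $N=\lfloor S(S-1)/4\rfloor$, and fix any points $y_j$. Put $k_1=0$ and $k_s=2^{s-2}$ for $2\le s\le S$. Let $\phi=(e^{-k_sx})_{s=1}^S$.

The sums $k_s+k_t$ take $2+S(S-1)/2\ge2N+2$ distinct values. By (F1), the map $P\mapsto J(\phi^TP\phi)$ is onto.

Choose $2N+2$ of these values $k$, including $0$ and $2k_S$. Let $g_0$ be a nonzero combination of the corresponding functions $e^{-kx}$ with $J(g_0)=0$. By (F1), it has no further zeros, and all its coefficients are nonzero. Choose its sign so that its constant term is positive. Then $g_0\ge0$ on $[0,\infty)$ and $g_0<0$ on $(-\infty,0)$. So its coefficient of $e^{-2k_Sx}$ is negative.

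Write $-g_0=\phi^TP\phi$ with $P$ symmetric. Then $P_{SS}>0$. The relations

$$\phi_s^2=\phi_1\phi_{s+1}\qquad(2\le s<S)$$

let us increase $P_{22},\dots,P_{S-1,S-1}$ arbitrarily without changing $\phi^TP\phi$, by compensating in the first row and column. In this way, make the block $(P_{st})_{s,t\ge2}$ positive definite. Then increase $P_{11}$ until $P$ is positive definite. This adds a constant to $\phi^TP\phi$. After rescaling $P$ and $g_0$, we have $\phi^TP\phi=1-g_0$.

Put $h_\varepsilon=e^{2\varepsilon x}-1-\varepsilon^3x^2|\phi|^2$. This tends to zero in $C^2$ on compact sets as $\varepsilon\to0$. It is nonnegative on $[0,\infty)$ when $\varepsilon S\le2$, since $e^{2\varepsilon x}-1\ge2\varepsilon^2x^2$ there. Choose symmetric $P_\varepsilon\to0$ with $J(\phi^TP_\varepsilon\phi)=J(h_\varepsilon)$, and put

$$g_\varepsilon=g_0+h_\varepsilon-\phi^TP_\varepsilon\phi.$$

Then $J(g_\varepsilon)=0$. For small $\varepsilon$, convergence in $C^2$ shows that $g_\varepsilon$ has the same zeros, multiplicities and sign as $g_0$ on $[0,y_N+1]$. Beyond $y_N+1$, the function $g_0$ is bounded below by a positive constant, $h_\varepsilon\ge0$, and $\phi^TP_\varepsilon\phi\to0$ uniformly. So $g_\varepsilon>0$ there.

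Finally,

$$e^{-2\varepsilon x}g_\varepsilon=1-f^TQf,\qquad f=e^{-\varepsilon x}\begin{pmatrix}\phi\\x\phi\end{pmatrix},\qquad Q=\begin{pmatrix}P+P_\varepsilon&0\\0&\varepsilon^3I\end{pmatrix}.$$

Thus $Q$ is a certificate for the rates $\beta_s=\varepsilon+k_s$. By persistence, all nearby rates have one too. Taking the larger of the two constructions proves Theorem 3. ∎

## 6. Scope

The results concern local, approximate designs with one covariate. The amplitudes in (1) need not belong to $A^*$. Theorem 2 therefore does not settle A-optimality for the full parameter vector of (1), and it does not settle D-optimality for subsets of the parameters. Theorem 3 shows that any result on full A-optimality must depend on the parametrization, since $\operatorname{tr}(AM^{-1})$ is the A-criterion after a linear change of parameters.
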